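\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsfonts,amssymb,amsmath}

\renewcommand{\vec}{\boldsymbol}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\step}[2]{\par\medskip\noindent\textbf{#1.\ Step (#2).}}
\numberwithin{equation}{section}

\newtheorem{defi}{Definition}[section]
\newtheorem{theorem}[defi]{Theorem}
\newtheorem{lemma}[defi]{Lemma}
\newtheorem{rem}[defi]{Remark}
\newtheorem{cor}[defi]{Corollary}
\newenvironment{mproof}{\paragraph{Proof.}}{\hfill$\blacksquare$\par\medskip}

\begin{document}

\title{Optimal convergence rates for the fixed-stress coupling of the Biot system and of its space-time finite element approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
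We determine how fast the quasi-static Biot system can be solved by alternating stabilized flow solves and drained mechanical solves. For the fixed-stress iteration with a constant parameter we find the exact contraction number and the exact range of convergence. We then introduce a fixed-stress iteration with variable parameters and averaged right-hand side. With one flow solve and one mechanical solve per step, it reduces the error in $k$ steps by the factor $1/T_k(\gamma)$. Here $T_k$ is the Chebyshev polynomial and $1/\gamma$ is the best contraction number for a constant parameter. The estimate holds for every permeability, for the continuous problem, and for continuous and discontinuous Galerkin time discretizations of all orders. A matching lower bound shows that, for each $k$, no method composed of these two solvers has a smaller worst-case error.
\end{abstract}

\section{Introduction and mathematical model}
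\label{Sec:Intro}

Flow in a deformable porous medium is often simulated with two separate codes, one for the fluid and one for the solid, which are called in turn until their results agree. The cost of the simulation is then governed by the number of calls. This paper is about the smallest number that can be guaranteed.

The model is the quasi-static Biot system
\begin{align}
\label{Eq:B1}
-\nabla\cdot\big(\vec C\vec\varepsilon(\vec u)-b\,p\vec I\big)&=\vec 0\,,\\
\label{Eq:B2}
\partial_t(c\,p+b\nabla\cdot\vec u)+\nabla\cdot\vec q&=f\,,\qquad \vec q=-\vec K\nabla p\,,\\
\label{Eq:B3}
p(0)=0\,,\qquad \vec u(0)&=\vec 0
\end{align}
for the displacement $\vec u$, the pressure $p$ and the flux $\vec q$. It is posed in a bounded Lipschitz domain $\Omega\subset\R^d$, $d\in\{2,3\}$, for $t\in I=(0,T]$, with $f\in L^2(I;L^2(\Omega))$. The constant $b>0$ is Biot's coefficient, and $c=1/M\ge0$ is the inverse of Biot's modulus, so that $M=\infty$ is admitted. The permeability $\vec K(\vec x)$ is bounded, measurable, symmetric and uniformly positive definite. We prescribe $p=0$ on $\partial\Omega$. The displacement is sought in a closed space $\vec H$ with $\vec H^1_0(\Omega)\subset\vec H\subset\vec H^1(\Omega)$, on which the form $a(\vec u,\vec z)=\int_\Omega\vec C\vec\varepsilon(\vec u):\vec\varepsilon(\vec z)\ud\vec x$ is symmetric, bounded and coercive. A body force in $H^1(I;\vec L^2(\Omega))$ that vanishes at $t=0$ can be removed by subtracting its elastic response, which only changes $f$. We speak of the \emph{clamped isotropic case} if $\vec H=\vec H^1_0(\Omega)$ and $\vec C\vec\varepsilon=2\mu\vec\varepsilon+\lambda\operatorname{tr}(\vec\varepsilon)\vec I$ with constants $\mu>0$ and $\lambda\ge0$.

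The fixed-stress iteration decouples \eqref{Eq:B1} and \eqref{Eq:B2} by means of a stabilization parameter $L$. Its convergence was first proved by Mikeli\'c and Wheeler \cite{MW13}. Our starting point is the work of Bause, Radu and K\"ocher \cite{BRK17}. In the clamped isotropic case, for regular data and $M<\infty$, they prove contraction with the constant $LM/(LM+1)$ if $L\ge b^2/(2\lambda)$, and they propose $L=b^2/(2\lambda)$. They also prove convergence in this range for space-time finite elements of arbitrary order.

In \cite{BBNKR17}, and for the iteration on the whole time interval in \cite{BKRRG19}, the constant $\lambda$ in this condition is replaced by $\lambda+2\mu/d$. Computations show that the best parameter depends on the boundary conditions and on the flow data \cite{BK18}. For the implicit Euler method and inf-sup stable elements, Storvik et al.\ \cite{SBKNR19} prove an upper bound that reflects this dependence. For impermeable media, $\vec K=\vec 0$, the scheme is a Richardson iteration for a Schur complement, and its optimal parameter is given in \cite{SBNR21}. Recent work treats Runge--Kutta methods by a spectral decomposition of that Schur complement \cite{AMU26}, fully mixed elements \cite{BBD26} and an adaptive choice of $L$ \cite{SKR26}. The iteration has also been combined with Krylov methods \cite{CWT15} and with Anderson acceleration \cite{BKNR19}.

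We prove three results. For orientation we state them in the clamped isotropic case, with
\[
\kappa=1+\frac{Mb^2}{\lambda+2\mu}\,,\qquad \gamma=1+\frac{2(\lambda+2\mu)}{Mb^2}\,.
\]
\begin{enumerate}
\item The fixed-stress iteration converges for all initial guesses \emph{if and only if}
\[
L\ge\frac12\Big(\frac{b^2}{\lambda+2\mu}-\frac1M\Big).
\]
We compute the norms of all powers of its error operator. The optimal parameter is $b^2/(2\lambda+4\mu)$, and the worst-case error reduction in $k$ steps is then exactly $\gamma^{-k}$ (Thm.~\ref{Thm:Const} and Cor.~\ref{Cor:Clamped}).
\item A fixed-stress iteration with explicit variable parameters and averaged right-hand side achieves the reduction
\[
\frac1{T_k(\gamma)}\le2\Big(\frac{\sqrt\kappa-1}{\sqrt\kappa+1}\Big)^k .
\]
The guaranteed number of steps thus drops from order $\kappa$ to order $\sqrt\kappa$. This is our main result. It holds for the continuous problem (Thm.~\ref{Thm:Cheb}) and for all discretizations of \cite{BRK17} (Thm.~\ref{Thm:Disc}). An averaged displacement converges at least like $1/(2k+1)$, even for $M=\infty$ and without an inf-sup condition.
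\item For no $k$ can the bound $1/T_k(\gamma)$ be lowered by another combination of the two solvers, in the sense of Def.~\ref{Def:Method} (Thm.~\ref{Thm:Lower}).
\end{enumerate}

For $\vec K=\vec 0$ the second result would follow from the Chebyshev semi-iteration of Golub and Varga \cite{GV61}. For $\vec K\neq\vec 0$ the space-time flow operator is not symmetric, and in general it does not commute with the mechanical one. Moreover, polynomial acceleration of a fixed waveform iteration is known to gain little in general \cite{N90,L92}.

Square-root rates for nonsymmetric splittings are known in other contexts. The method of Bai, Golub and Ng \cite{BGN03} has the asymptotic factor $(\sqrt\kappa-1)/(\sqrt\kappa+1)$, but it needs shifted inverses of both operators. The scheme of Eyre and Milton \cite{EM99} for composites is of a similar kind, and these two methods guided our construction. Closest to our setting is the implicit-explicit method of Chen and Wei \cite{CW23}; see also \cite{CLW25}. It applies to the sum of a possibly nonlinear gradient and a skew-symmetric matrix, and its bound for the squared error decreases by the factor $(1+\kappa^{-1/2})^{-1}$ per step. The corresponding factor here is about $1-4\kappa^{-1/2}$. We are not aware of an earlier splitting that retains the exact Chebyshev bound in the presence of an arbitrary monotone implicit part. Our proof reads the Chebyshev recurrence as a leapfrog scheme in the iteration index, and uses the classical energy of that scheme. The averages are chosen so that the flow operator acts as a damping term.

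Sec.~\ref{Sec:Cont} treats the continuous problem. The space-time finite element methods are set up in Sec.~\ref{Sec:Discr} and analyzed in Sec.~\ref{Sec:Conv}. Sec.~\ref{Sec:Opt} contains the lower bounds, and Sec.~\ref{Sec:Sum} summarizes the results and their scope.

We write $\la\cdot,\cdot\ra$ and $\|\cdot\|$ for the inner product and norm of $L^2(\Omega)$, and $(\cdot,\cdot)_I$ and $\|\cdot\|_I$ for those of $\mathcal H=L^2(I;L^2(\Omega))$. We put $\|\vec z\|_{a,I}^2=\int_Ia(\vec z,\vec z)\ud t$. Operators on $L^2(\Omega)$ act on $\mathcal H$ pointwise in time. Inequalities between symmetric operators refer to their quadratic forms. The Chebyshev polynomials are given by $T_k(\cos\vartheta)=\cos k\vartheta$ and $U_k(\cos\vartheta)=\sin((k+1)\vartheta)/\sin\vartheta$, so that $U_{-1}=0$ and $U_0=1$.

\section{Iterative coupling schemes and proof of convergence}
\label{Sec:Cont}

We first express the two subproblems by operators. For $w\in L^2(\Omega)$ let $\vec u(w)\in\vec H$ solve
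\begin{equation}
\label{Eq:Mech}
a(\vec u(w),\vec z)=b\la w,\nabla\cdot\vec z\ra\qquad\text{for all }\vec z\in\vec H\,,
\end{equation}
and put $Sw=b\nabla\cdot\vec u(w)$. Then $\la Sw,w'\ra=a(\vec u(w),\vec u(w'))$. Hence $S$ is bounded, symmetric and nonnegative, and
\begin{equation}
\label{Eq:Ssup}
\la Sw,w\ra=a(\vec u(w),\vec u(w))=\sup_{\vec 0\ne\vec z\in\vec H}\frac{b^2\la w,\nabla\cdot\vec z\ra^2}{a(\vec z,\vec z)}\,.
\end{equation}
We denote the smallest and the largest point of the spectrum of $S$ by $\sigma_{\min}$ and $\sigma_{\max}$.

Let $D=-\nabla\cdot\vec K\nabla$ be the self-adjoint operator in $L^2(\Omega)$ associated with the form $\la\vec K\nabla\cdot,\nabla\cdot\ra$ on $H^1_0(\Omega)$. For $e\in\mathcal H$ we put
\[
(Je)(t)=\int_0^te(t')\ud t'\,,\qquad Ze=DJe\,,
\]
where $\dom Z$ consists of those $e$ with $Je\in L^2(I;\dom D)$. The Biot system then reads
\begin{equation}
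\label{Eq:Op}
(c+S+Z)\,\partial_tp=f\,,\qquad p(0)=0\,.
\end{equation}

\begin{lemma}
\label{Lem:Z}
Let $\ell>0$.

(i) The operator $Z$ is injective, $\ell+Z:\dom Z\to\mathcal H$ is bijective, and
\begin{equation}
\label{Eq:Mono}
(Ze,e)_I=\tfrac12\|\vec K^{1/2}\nabla(Je)(T)\|^2\ge0\,.
\end{equation}
In particular, $\|(\ell+Z)^{-1}\|\le1/\ell$.

(ii) Let $\phi_n(t)=\sqrt{2/T}\cos(n\pi t/T)$. As $n\to\infty$, we have $Z(\phi_n\psi)\to0$ in $\mathcal H$ for $\psi\in\dom D$, and
\begin{equation}
\label{Eq:HF}
(\ell+Z)^{-1}(\phi_n\psi)-\ell^{-1}\phi_n\psi\to0\quad\text{in }\mathcal H\qquad\text{for all }\psi\in L^2(\Omega)\,.
\end{equation}
\end{lemma}

\begin{mproof}
Both $D$ and $J$ are injective. With $w=Je$, the equation $(\ell+Z)e=F$ means $\ell\partial_tw+Dw=F$ and $w(0)=0$. We expand in the eigenfunctions of $D$, with eigenvalues $d_j>0$. The coefficients solve $\ell w_j'+d_jw_j=F_j$, and therefore
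\[
\int_I\big(\ell^2|w_j'|^2+d_j^2|w_j|^2\big)\ud t+\ell d_j|w_j(T)|^2=\int_I|F_j|^2\ud t\,.
\]
Summation over $j$ gives the bijectivity. Summation of $\int_Id_jw_jw_j'\ud t=\frac12d_j|w_j(T)|^2$ gives \eqref{Eq:Mono}.

For $\psi\in\dom D$ we have $Z(\phi_n\psi)=(J\phi_n)D\psi=O(1/n)$. The left-hand side of \eqref{Eq:HF} then equals $-\ell^{-1}(\ell+Z)^{-1}Z(\phi_n\psi)$ and tends to zero. Since $\|\phi_n\psi\|_I=\|\psi\|$, the general case follows by density.
\end{mproof}

If $c+\sigma_{\min}>0$, the map $e\mapsto(c+\sigma_{\max}+Z)^{-1}(f+(\sigma_{\max}-S)e)$ is a strict contraction of $\mathcal H$, so \eqref{Eq:Op} has a unique solution. If $c+\sigma_{\min}=0$, we consider those $f$ for which \eqref{Eq:Op} has a solution. It is unique by Thm.~\ref{Thm:Const}\,(ii) below.

Both iterations start from any $p^0\in H^1(I;L^2(\Omega))$ with $p^0(0)=0$. In both, $p^k(0)=0$, $\vec q^k=-\vec K\nabla p^k$ for $k\ge1$, and $\vec u^k=\vec u(p^k)$ is computed from \eqref{Eq:Mech} for $k\ge0$. We put $e^k=\partial_t(p^k-p)$. For $k\geq1$ and $\ell>0$ we measure the error by
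\begin{equation}
\label{Eq:N}
\mathcal N_k(\ell)^2=\|\partial_t(p^k-p)\|_I^2+\frac1\ell\|\vec K^{-1/2}(\vec q^k-\vec q)(T)\|^2+\frac1{\ell^2}\|\nabla\cdot(\vec q^k-\vec q)\|_I^2\,.
\end{equation}
By \eqref{Eq:Mono} and \eqref{Eq:Ssup},
\begin{equation}
\label{Eq:NId}
\mathcal N_k(\ell)=\|e^k+\ell^{-1}Ze^k\|_I\,,\qquad
\|\partial_t(\vec u^k-\vec u)\|_{a,I}=\|S^{1/2}e^k\|_I\le\sigma_{\max}^{1/2}\|e^k\|_I\,.
\end{equation}
A bound for $\mathcal N_k$ thus controls all three unknowns. Since the schemes are causal, $T$ may be replaced by any $t\in I$ in the estimates.

\subsection{The scheme with a constant parameter}

Let $L>-c$. The flow step of the fixed-stress iteration is
\begin{equation}
\label{Eq:FS}
(c+L)\,\partial_tp^{k+1}+\nabla\cdot\vec q^{k+1}=f-b\nabla\cdot\partial_t\vec u^k+L\,\partial_tp^k\,.
\end{equation}
Subtracting \eqref{Eq:Op} gives $e^{k+1}=\mathcal G_Le^k$ with $\mathcal G_L=(c+L+Z)^{-1}(L-S)$.

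\begin{theorem}
\label{Thm:Const}
Let $L>-c$ and
\[
\rho(L)=\frac{\max\{L-\sigma_{\min},\,\sigma_{\max}-L\}}{c+L}\,.
\]

(i) For all $k\ge0$ we have $\mathcal N_{k+1}(c+L)\le\rho(L)\|e^k\|_I$ and $\|\mathcal G_L^k\|=\rho(L)^k$.

(ii) We have $e^k\to0$ in $\mathcal H$ for every initial guess if and only if $2L\ge\sigma_{\max}-c$.

(iii) The function $\rho$ is minimal at $L=(\sigma_{\min}+\sigma_{\max})/2$. This is the only minimizer if $c+\sigma_{\min}>0$.
\end{theorem}

\begin{mproof}
Put $\ell=c+L$ and $B=(L-S)/\ell$. This operator is symmetric with norm $\rho(L)$, and
\begin{equation}
\label{Eq:ErrC}
e^{k+1}+\ell^{-1}Ze^{k+1}=Be^k\,.
\end{equation}

\step{1}{Norm of the powers}
Eqs.~\eqref{Eq:ErrC} and \eqref{Eq:NId} give the estimate in (i), and hence $\|\mathcal G_L^k\|\le\rho(L)^k$. By \eqref{Eq:HF} and induction on $k$, we have $\mathcal G_L^k(\phi_n\psi)-\phi_nB^k\psi\to0$ as $n\to\infty$ for every $\psi\in L^2(\Omega)$. Therefore $\|\mathcal G_L^k\|\ge\|B^k\|=\rho(L)^k$.

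\step{2}{Dependence on the parameter}
We have
\[
\rho(L)=\max\Big\{1-\frac{c+\sigma_{\min}}\ell,\ \frac{c+\sigma_{\max}}\ell-1\Big\}.
\]
The first entry is nondecreasing in $L$, strictly so if $c+\sigma_{\min}>0$. The second is decreasing, and the two agree at $L=(\sigma_{\min}+\sigma_{\max})/2$. This proves (iii). Moreover, $\rho(L)\le1$ if and only if $2L\ge\sigma_{\max}-c$. If this fails, then by (i) and the uniform boundedness principle there is an $e^0$ for which $(e^k)$ is unbounded.

\step{3}{Convergence for $\rho(L)\le1$}
Squaring \eqref{Eq:ErrC} and using \eqref{Eq:Mono}, we obtain
\begin{equation}
\label{Eq:Fejer}
\|e^{k+1}\|_I^2+\|e^{k+1}-Be^k\|_I^2+\|(1-B^2)^{1/2}e^k\|_I^2\le\|e^k\|_I^2\,.
\end{equation}
The second and third terms are summable over $k$. Consequently,
\[
e^{k+2}-e^k=(e^{k+2}-Be^{k+1})+B(e^{k+1}-Be^k)-(1-B^2)e^k\to0\,.
\]
So $\mathcal G_L^k$ tends to zero pointwise on the range of $1-\mathcal G_L^2$. As $\|\mathcal G_L^k\|\le1$, it remains to show that this range is dense.

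Suppose that $e^2=e^0$. Then \eqref{Eq:Fejer} forces $e^1=Be^0$, and \eqref{Eq:ErrC} gives $Ze^1=0$. Hence $e^1=0$ and $e^0=e^2=0$. An operator of norm at most one on a Hilbert space has the same fixed vectors as its adjoint. Thus the adjoint of $1-\mathcal G_L^2$ is injective, and the range is dense.
\end{mproof}

In particular, $\rho(L)$ is the spectral radius of $\mathcal G_L$. It cannot be lowered by passing to an equivalent norm, by shortening the time interval or by increasing the permeability. The parameter in (iii) is the one found in \cite{SBNR21} for $\vec K=\vec 0$.

\begin{cor}
\label{Cor:Clamped}
In the clamped isotropic case, $\sigma_{\min}=0$ and $\sigma_{\max}=b^2/(\lambda+2\mu)$ for every $\Omega$. Hence \eqref{Eq:FS} converges for all initial guesses if and only if $2L\ge b^2/(\lambda+2\mu)-1/M$. For $M<\infty$ the unique optimal parameter is $L=b^2/(2\lambda+4\mu)$, with contraction number $Mb^2/(Mb^2+2\lambda+4\mu)$.
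\end{cor}

\begin{mproof}
We use the Cosserat operator $\Gamma$; cf.\ \cite{CCDL15}. It is defined by $\Gamma w=\nabla\cdot\vec v$, where $\vec v\in\vec H^1_0(\Omega)$ solves $\la\nabla\vec v,\nabla\vec z\ra=\la w,\nabla\cdot\vec z\ra$ for all $\vec z\in\vec H^1_0(\Omega)$. On $\vec H^1_0(\Omega)$, integration by parts gives $\|\nabla\cdot\vec z\|\le\|\nabla\vec z\|$ and
\[
a(\vec u,\vec z)=\mu\la\nabla\vec u,\nabla\vec z\ra+(\lambda+\mu)\la\nabla\cdot\vec u,\nabla\cdot\vec z\ra\,.
\]
Hence $0\le\Gamma\le1$, and \eqref{Eq:Mech} implies $\mu\nabla\cdot\vec u(w)=\Gamma\big(bw-(\lambda+\mu)\nabla\cdot\vec u(w)\big)$. This means that
\begin{equation}
\label{Eq:Coss}
S=b^2\,\Gamma\big(\mu+(\lambda+\mu)\Gamma\big)^{-1},
\end{equation}
which is an increasing function of $\Gamma$. Both $0$ and $1$ are eigenvalues of $\Gamma$. Indeed, $\Gamma$ annihilates the constants, and for $w=\Delta\chi$ with $\chi\in C_0^\infty(\Omega)$ we have $\vec v=\nabla\chi$ and $\Gamma w=w$. Now apply Thm.~\ref{Thm:Const}.
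\end{mproof}

\subsection{The scheme with variable parameters}

Let $0\le\sigma_-<\sigma_+$ be any numbers with $\sigma_-\le S\le\sigma_+$. We put
\begin{equation}
\label{Eq:Par}
L_0=\frac{\sigma_++\sigma_-}2\,,\qquad\delta=\frac{\sigma_+-\sigma_-}2\,,\qquad\gamma=\frac{c+L_0}\delta\ge1\,,\qquad L_k=L_0-\delta\,\frac{U_{k-1}}{U_k}\,.
\end{equation}
Here and below, $T_k$ and $U_k$ without argument stand for $T_k(\gamma)\ge1$ and $U_k(\gamma)\ge k+1$. The standard identities $T_{k+1}=\gamma U_k-U_{k-1}$ and $U_{k+1}=2\gamma U_k-U_{k-1}$ give
\begin{equation}
\label{Eq:ChebId}
c+L_k=\delta\,\frac{T_{k+1}}{U_k}>0\,,\qquad U_{k+1}-U_{k-1}=2T_{k+1}\,.
\end{equation}
The scheme reads as follows. \emph{Put $\bar p^{\,-1}=\bar p^{\,0}=p^0$ and $\bar{\vec u}^{-1}=\bar{\vec u}^0=\vec u^0$. For $k\ge0$ solve the flow problem}
\begin{equation}
\label{Eq:CFS}
(c+L_k)\,\partial_tp^{k+1}+\nabla\cdot\vec q^{k+1}=f-b\nabla\cdot\partial_t\bar{\vec u}^k+L_0\,\partial_t\bar p^{\,k}-(L_0-L_k)\,\partial_t\bar p^{\,k-1}\,,
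\end{equation}
\emph{compute $\vec u^{k+1}=\vec u(p^{k+1})$, and form the convex combinations}
\begin{equation}
\label{Eq:Avg}
\bar p^{\,k+1}=\frac{2T_{k+1}\,p^{k+1}+U_{k-1}\,\bar p^{\,k-1}}{U_{k+1}}\,,\qquad
\bar{\vec u}^{k+1}=\frac{2T_{k+1}\,\vec u^{k+1}+U_{k-1}\,\bar{\vec u}^{k-1}}{U_{k+1}}\,.
\end{equation}
The first step is \eqref{Eq:FS} with $L=L_0$. Each further step calls the same two solvers once. The price is the storage of the averages and a flow problem whose parameter changes with $k$.

\begin{theorem}
\label{Thm:Cheb}
For every $k\ge1$ the iterates of \eqref{Eq:CFS}, \eqref{Eq:Avg} satisfy
\begin{equation}
\label{Eq:Main}
\|\partial_t(p^k-p)\|_I\le\mathcal N_k(c+L_{k-1})\le\frac{\|\partial_t(p^0-p)\|_I}{T_k(\gamma)}\,.
\end{equation}
If $\sigma_-=0$ is chosen, then $\hat{\vec u}^k=(U_k\bar{\vec u}^k+U_{k-1}\bar{\vec u}^{k-1})/(U_k+U_{k-1})$ satisfies in addition
\begin{equation}
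\label{Eq:MainU}
\|\partial_t(\hat{\vec u}^k-\vec u)\|_{a,I}\le\frac{\sqrt{\sigma_+}}{U_k+U_{k-1}}\,\|e^0\|_I\le\frac{\sqrt{\sigma_+}}{2k+1}\,\|e^0\|_I\,.
\end{equation}
\end{theorem}

\begin{mproof}
Let $Y=(L_0-S)/\delta$. This operator is symmetric and $\|Y\|\le1$.

\step{1}{Error equations}
Put $v^k=U_k\,\partial_t(\bar p^{\,k}-p)$, so that $v^{-1}=0$ and $v^0=e^0$. By \eqref{Eq:Avg} and \eqref{Eq:ChebId},
\begin{equation}
\label{Eq:Vel}
v^{k+1}-v^{k-1}=2T_{k+1}\,e^{k+1}\,.
\end{equation}
By linearity, $\bar{\vec u}^k=\vec u(\bar p^{\,k})$. Eq.~\eqref{Eq:CFS} remains true if all iterates and averages are replaced by the exact solution. Subtraction gives
\[
(c+L_k+Z)\,e^{k+1}=(L_0-S)\frac{v^k}{U_k}-\delta\,\frac{v^{k-1}}{U_k}\,.
\]
We multiply by $U_k/\delta$ and use \eqref{Eq:ChebId} to find
\begin{equation}
\label{Eq:ErrV}
T_{k+1}\Big(e^{k+1}+\frac{Ze^{k+1}}{c+L_k}\Big)=Yv^k-v^{k-1}\,.
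\end{equation}
Inserting \eqref{Eq:Vel} turns this into the damped leapfrog recurrence
\begin{equation}
\label{Eq:Leap}
v^{k+1}-2Yv^k+v^{k-1}=-\frac{2U_k}\delta\,Ze^{k+1}\,.
\end{equation}

\step{2}{Decay of the energy}
Define
\[
E_k=\|v^k\|_I^2+\|v^{k-1}\|_I^2-2(Yv^k,v^{k-1})_I\,.
\]
The symmetry of $Y$, together with \eqref{Eq:Leap}, \eqref{Eq:Vel} and \eqref{Eq:Mono}, gives
\begin{align*}
E_{k+1}-E_k&=\big(v^{k+1}-2Yv^k+v^{k-1},\,v^{k+1}-v^{k-1}\big)_I\\
&=-\frac{4U_kT_{k+1}}\delta\,(Ze^{k+1},e^{k+1})_I\le0\,.
\end{align*}
Hence $E_k\le E_0=\|e^0\|_I^2$ for all $k\ge0$.

\step{3}{Pressure and flux}
Completing the square, we get
\[
E_k=\|Yv^k-v^{k-1}\|_I^2+\big((1-Y^2)v^k,v^k\big)_I\ge\|Yv^k-v^{k-1}\|_I^2\,.
\]
By \eqref{Eq:ErrV} and \eqref{Eq:NId} the right-hand side equals $T_{k+1}^2\,\mathcal N_{k+1}(c+L_k)^2$. This proves \eqref{Eq:Main}.

\step{4}{Averaged displacement}
With $v_\pm=v^k\pm v^{k-1}$ we also have
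\[
E_k=\tfrac12\big((1-Y)v_+,v_+\big)_I+\tfrac12\big((1+Y)v_-,v_-\big)_I\,,
\]
and both terms are nonnegative. If $\sigma_-=0$, then $\frac12(1-Y)=S/\sigma_+$, so that $(Sv_+,v_+)_I\le\sigma_+\|e^0\|_I^2$. Since $\partial_t(\hat{\vec u}^k-\vec u)=\vec u(v_+)/(U_k+U_{k-1})$, estimate \eqref{Eq:MainU} follows from \eqref{Eq:Ssup}.
\end{mproof}

\begin{rem}
\upshape
Let $c+\sigma_->0$ and $\kappa=(c+\sigma_+)/(c+\sigma_-)$. Then $\gamma=(\kappa+1)/(\kappa-1)$ and
\begin{equation}
\label{Eq:Rate}
\frac1{T_k(\gamma)}=\frac{2\varrho^k}{1+\varrho^{2k}}\,,\qquad\varrho=\frac{\sqrt\kappa-1}{\sqrt\kappa+1}\,.
\end{equation}
If $\sigma_\pm$ are the exact spectral bounds, the best constant parameter gives $\gamma^{-k}$ by Thm.~\ref{Thm:Const}. This is strictly larger than $1/T_k(\gamma)$ for all $k\ge2$.
\end{rem}

In the clamped isotropic case, $\sigma_{\min}$ vanishes only because of the constant pressures. Treating them separately makes the rate uniform in $M$. Let $\Pi$ be the orthogonal projection onto the constants and $L^2_0(\Omega)$ its kernel. By the inf-sup condition for the divergence on Lipschitz domains, there is $\beta\in(0,1)$, depending only on $\Omega$, with $\Gamma\ge\beta^2$ on $L^2_0(\Omega)$; cf.\ \cite[Sec.~1]{CCDL15}. We put
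\[
x_-=c+\frac{b^2}{\lambda+\mu+\mu\beta^{-2}}\,,\qquad x_+=c+\frac{b^2}{\lambda+2\mu}\,,\qquad R=1-\Pi+\frac c{x_+}\Pi\,.
\]
We define the parameters by \eqref{Eq:Par} with $(0,x_-,x_+)$ in place of $(c,\sigma_-,\sigma_+)$, and replace \eqref{Eq:CFS} by
\begin{equation}
\label{Eq:CFSR}
L_k\partial_tRp^{k+1}+\nabla\cdot\vec q^{k+1}=f-\partial_t(c\bar p^{\,k}+b\nabla\cdot\bar{\vec u}^k)+\partial_tR\big(L_0\bar p^{\,k}-(L_0-L_k)\bar p^{\,k-1}\big).
\end{equation}
If $c=0$, we assume $\Pi f=0$, and require time regularity and the initial condition only of the mean-free parts of the pressures.

\begin{cor}
\label{Cor:Robust}
In the clamped isotropic case, for all $M\in(0,\infty]$, the scheme \eqref{Eq:CFSR}, \eqref{Eq:Avg} satisfies
\[
\|\partial_tR^{1/2}(p^k-p)\|_I\le2\Big(\frac{\sqrt{\kappa_0}-1}{\sqrt{\kappa_0}+1}\Big)^k\|\partial_tR^{1/2}(p^0-p)\|_I\,,
\]
where $\kappa_0=(\lambda+\mu+\mu\beta^{-2})/(\lambda+2\mu)\le(1+\beta^{-2})/2$.
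\end{cor}

\begin{mproof}
By \eqref{Eq:Coss} we have $x_-R\le c+S\le x_+R$. Moreover, $x_+/x_-\le\kappa_0$. The proof of the pressure estimate in \eqref{Eq:Main} used only that $D$ is self-adjoint and positive with compact inverse, and that $S$ is symmetric with the given bounds.

For $c>0$ we equip $L^2(\Omega)$ with the inner product $\la R\,\cdot,\cdot\ra$ and apply that estimate with $(0,R^{-1}(c+S),R^{-1}D,R^{-1}f)$ in place of $(c,S,D,f)$. Then \eqref{Eq:CFS} becomes \eqref{Eq:CFSR}, and \eqref{Eq:Rate} gives the assertion.

For $c=0$ the operator $R=1-\Pi$ preserves gradients and maps $H^1_0(\Omega)$ injectively onto a dense subspace of $L^2_0(\Omega)$. The form $\la\vec K\nabla\cdot,\nabla\cdot\ra$ on this subspace defines a positive self-adjoint operator $D_0$ in $L^2_0(\Omega)$ with compact inverse. For $w\in H^1_0(\Omega)$ and $F\in L^2_0(\Omega)$, the equations $D_0Rw=F$ and $Dw=F$ are equivalent. All terms of \eqref{Eq:B2} and \eqref{Eq:CFSR} other than the divergence of the flux are mean-free. So these equations are \eqref{Eq:Op} and \eqref{Eq:CFS} for $Rp$ and $Rp^k$ in $L^2_0(\Omega)$, with $D_0$ in place of $D$. On this space $x_-\le S\le x_+$, and the assertion follows as before.
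\end{mproof}

\section{Space-time discretization}
\label{Sec:Discr}

We use the two families of methods of \cite{BRK17} and write them in a common form. Let $W_h\subset L^2(\Omega)$, $\vec V_h\subset\vec H(\mathrm{div};\Omega)$ and $\vec H_h\subset\vec H$ be finite-dimensional. We assume only that no nonzero $w\in W_h$ is orthogonal to $\nabla\cdot\vec V_h$. This holds for Raviart--Thomas pairs of any order. No inf-sup condition is imposed on $\vec H_h\times W_h$.

Let $0=t_0<\dots<t_N=T$, $I_n=(t_{n-1},t_n]$ and $\tau_n=t_n-t_{n-1}$. For each of the three spaces $X$ we define a trial space $\mathcal P_\tau(X)$, a test space $\mathcal Q_\tau(X)$ and a discrete derivative $\partial_\tau:\mathcal P_\tau(X)\to\mathcal Q_\tau(X)$.

\subsection{The cGP($r$) approach}

Let $r\ge1$. The trial functions are the continuous $X$-valued piecewise polynomials of degree at most $r$ that vanish at $t=0$. The test functions are the piecewise polynomials of degree at most $r-1$, with no continuity constraint. We put $\partial_\tau=\partial_t$.

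\subsection{The dG($r$) approach}

Let $r\ge0$. Both spaces consist of all $X$-valued piecewise polynomials of degree at most $r$. With $[y]_n=y(t_n^+)-y(t_n^-)$ and $y(t_0^-)=0$, we define $\partial_\tau y$ by
\[
(\partial_\tau y,w)_I=\sum_{n=1}^N\Big\{\int_{I_n}\la\partial_ty,w\ra\ud t+\la[y]_{n-1},w(t_{n-1}^+)\ra\Big\}\qquad\text{for all }w\in\mathcal Q_\tau(X)\,.
\]

\subsection{The discrete iterations}

Until the end of Sec.~\ref{Sec:Conv} all unknowns are discrete, and we omit the indices $\tau,h$ on them. One step reads as follows. \emph{Find $p^{k+1}\in\mathcal P_\tau(W_h)$, $\vec q^{k+1}\in\mathcal P_\tau(\vec V_h)$ and $\vec u^{k+1}\in\mathcal P_\tau(\vec H_h)$ such that}
\begin{align}
\label{Eq:D1}
(c+L_k)(\partial_\tau p^{k+1},w)_I+(\nabla\cdot\vec q^{k+1},w)_I&=(F^k,w)_I\,,\\
\label{Eq:D2}
(\vec K^{-1}\vec q^{k+1},\vec v)_I-(p^{k+1},\nabla\cdot\vec v)_I&=0\,,\\
\label{Eq:D3}
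\int_Ia(\vec u^{k+1},\vec z)\ud t-b\,(p^{k+1},\nabla\cdot\vec z)_I&=0
\end{align}
\emph{for all $w\in\mathcal Q_\tau(W_h)$, $\vec v\in\mathcal Q_\tau(\vec V_h)$ and $\vec z\in\mathcal Q_\tau(\vec H_h)$.}

In the scheme with a constant parameter, $L_k=L$ and $F^k=f-b\nabla\cdot\partial_\tau\vec u^k+L\partial_\tau p^k$. In the scheme with variable parameters we use \eqref{Eq:Par}, \eqref{Eq:Avg} and
\[
F^k=f-b\nabla\cdot\partial_\tau\bar{\vec u}^k+L_0\,\partial_\tau\bar p^{\,k}-(L_0-L_k)\,\partial_\tau\bar p^{\,k-1}\,.
\]
In both cases $\vec u^0$ is obtained from $p^0\in\mathcal P_\tau(W_h)$ by \eqref{Eq:D3}. The coupled discrete solution $\{p,\vec q,\vec u\}$ is defined by dropping all bars and iteration indices from the unknowns.

One may also iterate \emph{locally}, that is, on one interval $I_n$ at a time, starting from the converged values at $t_{n-1}$. This is the version analyzed in \cite[Sec.~4]{BRK17}. Its error equations are those of the case $N=1$, $I=I_n$, so it needs no separate treatment.

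\section{Convergence of the discrete iteration schemes}
\label{Sec:Conv}

Let $P_h$ be the $L^2$ projection onto $W_h$, and let $\Pi_\tau$ be the $L^2$ projection in time onto the test functions. For $w\in W_h$ we define $\vec u_h(w)$ by \eqref{Eq:Mech} with $\vec H_h$ in place of $\vec H$. We define $\vec q_h(w)\in\vec V_h$ by $\la\vec K^{-1}\vec q_h(w),\vec v\ra=\la w,\nabla\cdot\vec v\ra$ for all $\vec v\in\vec V_h$. The operators
\[
S_hw=bP_h\nabla\cdot\vec u_h(w)\,,\qquad D_hw=P_h\nabla\cdot\vec q_h(w)
\]
are symmetric on $W_h$, and $\la D_hw,w\ra=\|\vec K^{-1/2}\vec q_h(w)\|^2>0$ for $w\neq0$. Formula \eqref{Eq:Ssup} holds for $S_h$ with the supremum taken over $\vec H_h$. Therefore
\begin{equation}
\label{Eq:Sh}
0\le S_h\le\sigma_{\max}\,.
\end{equation}

\begin{lemma}
\label{Lem:Zh}
For cGP($r$) and dG($r$), the maps $\partial_\tau$ and $\Pi_\tau$ are bijections from $\mathcal P_\tau(X)$ onto $\mathcal Q_\tau(X)$. The operator $Z_h=\Pi_\tau D_h\partial_\tau^{-1}$ on $\mathcal Q_\tau(W_h)$ is injective, and for $e=\partial_\tau y$ we have
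\begin{equation}
\label{Eq:MonoH}
(Z_he,e)_I\ge\tfrac12\|\vec K^{-1/2}\vec q_h(y(T))\|^2\,.
\end{equation}
\end{lemma}

\begin{mproof}
Trial and test spaces have the same dimension, so for the first claim it suffices to prove injectivity. The injectivity of $Z_h$ then follows. Write $|w|_D^2=\la D_hw,w\ra$, and note that $(Z_he,e)_I=(D_hy,\partial_\tau y)_I$.

For cGP($r$), the map $\partial_\tau$ is injective because $y(0)=0$. If $\Pi_\tau y=0$, then on each $I_n$ the function $y$ is a multiple of the Legendre polynomial of degree $r$. This polynomial does not vanish at $t_{n-1}$, so $y=0$ by induction on $n$. Finally, $(D_hy,\partial_ty)_I=\frac12|y(T)|_D^2$.

For dG($r$), the map $\Pi_\tau$ is the identity. Let $\partial_\tau y=0$. Testing with $(t-t_{n-1})\partial_ty$ on $I_n$ shows that $y$ is piecewise constant. Testing with constants then shows that all jumps vanish, so $y=0$. Finally, integration on each $I_n$ and summation give
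\[
(D_hy,\partial_\tau y)_I=\frac12|y(T)|_D^2+\frac12\sum_{n=0}^{N-1}|[y]_n|_D^2\,.
\]
This proves \eqref{Eq:MonoH} in both cases.
\end{mproof}

We now put $e^k=\partial_\tau(p^k-p)$. We define $\mathcal N_k$ by \eqref{Eq:N}, with $\partial_\tau$ in place of $\partial_t$ and $\Pi_\tau P_h\nabla\cdot(\vec q^k-\vec q)$ in the last term.

\begin{theorem}
\label{Thm:Disc}
Consider cGP($r$) or dG($r$) of any order, with global or local iteration. Let $0\le\sigma_-<\sigma_+$ and $\sigma_-\le S_h\le\sigma_+$. By \eqref{Eq:Sh}, the choice $\sigma_-=0$, $\sigma_+=\sigma_{\max}$ is always admissible. Then the coupled discrete problem has a unique solution, and the following holds.

(i) The scheme with a constant parameter $L>-c$ satisfies
\[
\mathcal N_{k+1}(c+L)\le\frac{\max\{L-\sigma_-,\,\sigma_+-L\}}{c+L}\,\|e^k\|_I\,.
\]
It converges whenever $2L\ge\sigma_+-c$.

(ii) The scheme with variable parameters satisfies \eqref{Eq:Main} and, if $\sigma_-=0$, also \eqref{Eq:MainU}, with $\partial_\tau$ in place of $\partial_t$.
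\end{theorem}

\begin{mproof}
The residuals of \eqref{Eq:D2} and \eqref{Eq:D3} are trial functions that are annihilated by $\Pi_\tau$. They vanish by Lemma~\ref{Lem:Zh}. Hence $\vec q^k=\vec q_h(p^k)$ and $\vec u^k=\vec u_h(p^k)$ at all times. The coupled problem and the two iterations are therefore \eqref{Eq:Op}, \eqref{Eq:FS} and \eqref{Eq:CFS}, with
\[
\big(\mathcal Q_\tau(W_h),\,\partial_\tau,\,S_h,\,Z_h,\,\Pi_\tau P_hf\big)\quad\text{in place of}\quad\big(\mathcal H,\,\partial_t,\,S,\,Z,\,f\big)\,.
\]
By Lemma~\ref{Lem:Zh}, $Z_h$ is injective, $(Z_he,e)_I\ge0$ and $\mathcal N_k(\ell)\le\|e^k+\ell^{-1}Z_he^k\|_I$. In particular, $\ell+Z_h$ is bijective for $\ell>0$. The upper bound and Step~3 in the proof of Thm.~\ref{Thm:Const}, and the whole proof of Thm.~\ref{Thm:Cheb}, use no other property of $Z$.

By that Step~3, the discrete error operator for $L=\sigma_+$ has no nonzero fixed vector. So $c+S_h+Z_h$ is injective, hence bijective, and the coupled problem is uniquely solvable. Assertions (i) and (ii) now follow from the same proofs.
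\end{mproof}

The thresholds of the continuous problem are also the right ones for a parameter that is meant to work on all meshes.

\begin{cor}
\label{Cor:DiscSharp}
Consider the clamped isotropic case. Let $W_h$ contain the constants, and let the best approximation errors of $W_h$ in $L^2(\Omega)$ and of $\vec H_h$ in $\vec H^1_0(\Omega)$ tend to zero for each function as $h\to0$. Fix $r$ and $L>-c$. Then the supremum over $h$ and $\tau_n$ of the spectral radius of the local iteration with parameter $L$ equals $\rho(L)$.
\end{cor}

\begin{mproof}
The upper bound follows from Thm.~\ref{Thm:Disc}\,(i). Scaling $I_n$ to the unit interval shows that $Z_h$ is $\tau_n$ times a matrix independent of $\tau_n$. As $\tau_n\to0$, the spectral radius therefore tends to $\|L-S_h\|/(c+L)$. The smallest eigenvalue of $S_h$ is $0$. The largest is the supremum of $b^2\la w,\nabla\cdot\vec z\ra^2/(\|w\|^2a(\vec z,\vec z))$ over $W_h\times\vec H_h$, and it tends to $\sigma_{\max}$ as $h\to0$.
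\end{mproof}

\begin{rem}
\upshape
For the local dG(0) iteration, that is, for the implicit Euler method, $Z_h=\tau_nD_h$. If $D_h\ge d_0>0$, then $Z_h-\tau_nd_0$ is still nonnegative. So $c$ may be replaced by $c'=c+\tau_nd_0$ in \eqref{Eq:Par} and in the bounds for $\|e^k\|_I$.

This allows a comparison with \cite[Thm.~1]{SBKNR19}. For $0<\nu\le2$ and $L\ge\sigma_+/\nu$, the squared contraction number is bounded there by $L/(L+2c'+(2-\nu)\sigma_-)$. Since $(1-\sigma/L)^2\le1-(2-\nu)\sigma_-/L$ on $[\sigma_-,\sigma_+]$, the square of the factor in Thm.~\ref{Thm:Disc}\,(i) is at most $(L-(2-\nu)\sigma_-)/(L+2c')$, which is never larger.
\end{rem}

\section{Optimality of the rates}
\label{Sec:Opt}

We return to the continuous problem and ask whether the two solvers can be combined in a better way. We start from $p^0=0$, so that $\|e^0\|_I=\|\partial_tp\|_I$. Both of our schemes then reach $p^k$ after $k-1$ mechanical solves.

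\begin{defi}
\label{Def:Method}
A \emph{$k$-step method} generates a finite list of elements of $\mathcal H$ that begins with $f$. Each further element arises from earlier ones by
\begin{itemize}
\item a linear combination with real coefficients, or
\item a flow solve $F\mapsto(\ell+Z)^{-1}F$ with some $\ell>0$, or
\item a mechanical solve $F\mapsto SF$, which may be used at most $k-1$ times.
\end{itemize}
The last element $z$ is the approximation of $\partial_tp$. All choices may depend on the medium and on $f$ in an arbitrary way. The method is \emph{bounded} if, for a given medium, the length of the list, the coefficients and the numbers $\ell$ and $1/\ell$ are bounded independently of $f$.
\end{defi}

The number of flow solves is not restricted. The class contains all sequences of scalar stabilization parameters, relaxation and momentum terms, and the GMRES and Anderson accelerations of \eqref{Eq:FS}. The two schemes \eqref{Eq:FS} and \eqref{Eq:CFS} are bounded methods.

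The error of the displacement that belongs to $z$ is $\|S^{1/2}(z-\partial_tp)\|_I$. To treat pressure and displacement together, we use an index $\eta\in\{0,1\}$ and denote the constants of Thm.~\ref{Thm:Cheb} by
\[
B_0=\frac1{T_k}\,,\qquad B_1=\frac{\sqrt{\sigma_+}}{U_k+U_{k-1}}\,.
\]

\begin{theorem}
\label{Thm:Lower}
Let $k\ge1$, $c\ge0$, $b>0$, $T>0$, $0\le\sigma_-<\sigma_+$ and $0<\theta<1$. Let $\eta\in\{0,1\}$, with $\sigma_-=0$ if $\eta=1$.

(i) There are a homogeneous medium on a square with $\sigma_-\le S\le\sigma_+$ and a source $f\ne0$ such that every $k$-step method satisfies
\begin{equation}
\label{Eq:Lower}
\|S^{\eta/2}(z-\partial_tp)\|_I\ge\theta\,B_\eta\,\|\partial_tp\|_I\,.
\end{equation}

(ii) Consider the clamped isotropic case, with $\sigma_-=0$ and $\sigma_+=b^2/(\lambda+2\mu)$. There is a triangle for $d=2$, and a prism for $d=3$, with the following property. For every $\vec K$ and every bounded $k$-step method, \eqref{Eq:Lower} holds for some $f\ne0$.
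\end{theorem}

The reduction to a polynomial extremal problem follows the pattern of the lower bounds for symmetric operator equations \cite{Nem92}. The task is to realize it by a Biot system with positive permeability. For (ii) we use the following result of Costabel, Crouzeix, Dauge and Lafranche \cite[Thms.~3.3 and 4.1]{CCDL15}. \emph{If $\Omega$ is a polygon with a corner of opening $\omega\in(0,\pi)$, or a three-dimensional domain with a straight edge of this opening, then the spectrum of $\Gamma$ contains the interval}
\begin{equation}
\label{Eq:CCDL}
\Big[\frac12-\frac{\sin\omega}{2\omega},\ \frac12+\frac{\sin\omega}{2\omega}\Big].
\end{equation}

\begin{mproof}
We call a polynomial $Q$ \emph{admissible} if $\deg Q\le k$ and $Q(-c)=1$.

\step{1}{A polynomial inequality}
Let $0<\sigma_0<\dots<\sigma_k$ be nodes with Lagrange basis $l_0,\dots,l_k$. Put
\[
\Lambda=\sum_{j=0}^k\sigma_j^{-\eta/2}|l_j(-c)|\,,\qquad \alpha_j=\Lambda^{-1}\sigma_j^{-\eta/2}|l_j(-c)|>0\,.
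\]
For admissible $Q$ we have $1=\sum_jl_j(-c)Q(\sigma_j)\le\Lambda\sum_j\alpha_j\sigma_j^{\eta/2}|Q(\sigma_j)|$. Since $\sum_j\alpha_j=1$, the Cauchy--Schwarz inequality gives
\begin{equation}
\label{Eq:Poly}
\sum_{j=0}^k\alpha_j\,\sigma_j^\eta\,Q(\sigma_j)^2\ge\Lambda^{-2}\,.
\end{equation}

We evaluate $\Lambda$ at the nodes $\sigma_j^*=L_0-\delta\cos\vartheta_j$, where $\vartheta_j=j\pi/k$ for $\eta=0$ and $\vartheta_j=(2j+1)\pi/(2k+1)$ for $\eta=1$. (For $\eta=0$ the definition of $\Lambda$ also makes sense if $\sigma_0^*=0$.) As $-c\le\sigma_0^*$, we have $(-1)^jl_j(-c)\ge0$. With $y=(L_0-\sigma)/\delta$, let
\[
P(\sigma)=T_k(y)\quad\text{for }\eta=0\,,\qquad P(\sigma)=\sigma_+^{-1/2}\big(U_k(y)+U_{k-1}(y)\big)\quad\text{for }\eta=1\,.
\]
Then $P(\sigma_j^*)=(-1)^j(\sigma_j^*)^{-\eta/2}$. For $\eta=1$ this follows from $\sigma_j^*=\sigma_+\sin^2(\vartheta_j/2)$ and
\[
U_k(\cos\vartheta)+U_{k-1}(\cos\vartheta)=\frac{\sin((k+\frac12)\vartheta)}{\sin(\vartheta/2)}\,.
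\]
Hence $\Lambda=P(-c)=1/B_\eta$ at these nodes. Since $\Lambda$ depends continuously on the nodes, we can fix nodes $\sigma_0<\dots<\sigma_k$ in the open interval $(\sigma_-,\sigma_+)$ with
\begin{equation}
\label{Eq:Lam}
\Lambda^{-1}>\theta B_\eta\,.
\end{equation}
This inequality persists under small perturbations of the nodes.

\step{2}{A medium with explicit eigenfunctions}
Let $\Omega=(0,\pi)^2$ and $\vec K=\vec I$. Let $\vec H$ consist of the fields whose tangential component vanishes on $\partial\Omega$. For constants $A,G>0$ put
\[
a(\vec z,\vec z)=A\big(\|\partial_1z_1\|^2+\|\partial_2z_2\|^2\big)+G\,\|\partial_2z_1+\partial_1z_2\|^2\,.
\]
The space $\vec H$ contains no nonzero rigid motion, so $a$ is coercive by Korn's inequality.

For pairs $\vec m$ of positive integers, the functions $\psi_{\vec m}=\sin(m_1x_1)\sin(m_2x_2)$ form an orthogonal basis of $L^2(\Omega)$, and $D\psi_{\vec m}=|\vec m|^2\psi_{\vec m}$. The solution of \eqref{Eq:Mech} is
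\[
\vec u(\psi_{\vec m})=-\begin{pmatrix}\xi_1\cos(m_1x_1)\sin(m_2x_2)\\ \xi_2\sin(m_1x_1)\cos(m_2x_2)\end{pmatrix},\quad
\begin{pmatrix}Am_1^2+Gm_2^2&Gm_1m_2\\ Gm_1m_2&Am_2^2+Gm_1^2\end{pmatrix}\vec\xi=b\,\vec m\,.
\]
Indeed, this field lies in $\vec H$ and satisfies \eqref{Eq:B1}. Its total normal stresses are multiples of $\psi_{\vec m}$, so they vanish on $\partial\Omega$. Computing $S\psi_{\vec m}=b\,(\vec\xi\cdot\vec m)\psi_{\vec m}$, we find
\[
S\psi_{\vec m}=g(w_{\vec m})\,\psi_{\vec m}\,,\qquad w_{\vec m}=\frac{4m_1^2m_2^2}{|\vec m|^4}\,,\qquad g(w)=\frac{b^2}A\cdot\frac{2Aw+4G(1-w)}{Aw+2G(2-w)}\,.
\]
The function $g$ is continuous and monotone on $[0,1]$, with $g(0)=b^2/A$ and $g(1)=2b^2/(A+2G)$. We choose $A=b^2/\sigma_+$ and $G=b^2/\sigma_0-A/2>0$. Then $g([0,1])=[\sigma_0,\sigma_+]$, and in particular $\sigma_-\le S\le\sigma_+$.

\step{3}{Placing the nodes in one eigenspace of $D$}
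The number $\zeta=(3+4\mathrm i)/5$ has modulus one. It is not an algebraic integer, hence not a root of unity. For $1\le\nu\le\nu_0$ the vector
\[
\vec m(\nu)=5^{\nu_0}\big(|\mathrm{Re}\,\zeta^\nu|,|\mathrm{Im}\,\zeta^\nu|\big)
\]
therefore has positive integer entries and length $5^{\nu_0}$. The values $w_{\vec m(\nu)}=(\mathrm{Im}\,\zeta^{2\nu})^2$ do not depend on $\nu_0$, and they are dense in $[0,1]$ as $\nu$ ranges over the positive integers.

We take $\nu_0$ large and perturb the nodes slightly, keeping the medium and \eqref{Eq:Lam}. This gives orthonormal functions $\psi_0,\dots,\psi_k$ with
\[
S\psi_j=\sigma_j\psi_j\,,\qquad D\psi_j=25^{\nu_0}\psi_j\,.
\]

\step{4}{Proof of (i)}
Put $\psi=\sum_j\sqrt{\alpha_j}\,\psi_j$, which has norm one, and $f_n=\phi_n\,(c+S)\psi$. By \eqref{Eq:HF} the corresponding solution satisfies
\[
\partial_tp_n=\sum_j\sqrt{\alpha_j}\,(c+\sigma_j)(c+\sigma_j+Z)^{-1}(\phi_n\psi_j)=\phi_n\psi+o(1)\qquad(n\to\infty)\,.
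\]
On the span of the $\psi_j$ the operator $D$ is a multiple of the identity. So if $F$ takes its values in a subspace of this span, then so does $(\ell+Z)^{-1}F$. It follows that the output $z$ of any $k$-step method takes its values in
\[
\operatorname{span}\{S^i(c+S)\psi:\ 0\le i\le k-1\}\,.
\]
The difference of $\psi$ and any element of this space is $Q(S)\psi$ with an admissible $Q$. By \eqref{Eq:Poly} we get $\|S^{\eta/2}(z(t)-\phi_n(t)\psi)\|\ge|\phi_n(t)|/\Lambda$ for almost all $t$. Thus
\[
\|S^{\eta/2}(z-\partial_tp_n)\|_I\ge\Lambda^{-1}-o(1)\,,\qquad\|\partial_tp_n\|_I=1+o(1)\,,
\]
where the $o(1)$ terms do not depend on the method. By \eqref{Eq:Lam}, this proves (i) with $f=f_n$ and $n$ large.

\step{5}{Proof of (ii)}
The interval \eqref{Eq:CCDL} exhausts $(0,1)$ as $\omega\to0$. By \eqref{Eq:Coss}, all nodes of Step~1 therefore belong to the spectrum of $S$ if the triangle, or the base of the prism, has a sufficiently small angle. Choose unit vectors $\psi_j$ in the spectral subspaces of $S$ for small disjoint intervals around the $\sigma_j$, and put $\psi=\sum_j\sqrt{\alpha_j}\,\psi_j$.

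As the intervals shrink, the quadratic form $Q\mapsto\|S^{\eta/2}Q(S)\psi\|^2$ on the polynomials of degree at most $k$ converges to the left-hand side of \eqref{Eq:Poly}. The limit is a positive definite form on a finite-dimensional space. The form also depends continuously on $\psi$, and $\dom D$ is dense. By \eqref{Eq:Lam} there is thus a unit vector $\psi\in\dom D$ with
\begin{equation}
\label{Eq:Psi}
\|S^{\eta/2}Q(S)\psi\|>\theta B_\eta\qquad\text{for all admissible }Q\,.
\end{equation}

Let $f_n=(c+S+Z)(\phi_n\psi)$, so that $\partial_tp_n=\phi_n\psi$. By Lemma~\ref{Lem:Z}\,(ii), $f_n=\phi_n(c+S)\psi+o(1)$. Apply a bounded method to $f_n$. Along a subsequence the pattern of operations is the same, the coefficients converge, and the numbers $\ell$ converge to positive limits. Note that $(\ell+Z)^{-1}$ is norm continuous in $\ell>0$.

By \eqref{Eq:HF} and induction along the list, each element is of the form $\phi_n\widetilde P(S)(c+S)\psi+o(1)$. Here $\widetilde P$ is a polynomial independent of $n$, and its degree is at most the number of mechanical solves performed so far. For the output $z_n$ this gives $\partial_tp_n-z_n=\phi_nQ(S)\psi+o(1)$ with an admissible $Q$. Now \eqref{Eq:Psi} yields \eqref{Eq:Lower} for large $n$ in the subsequence.
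\end{mproof}

To indicate the size of the gain, we evaluate the bounds in the clamped isotropic case for the material constants of \cite[Sec.~5]{BRK17}, namely $M=b=100$, $\lambda=86.42$ and $\mu=37.037$. The table lists the number of steps that guarantees an error reduction by $10^{-8}$.
\begin{center}
\begin{tabular}{lr}
\hline
Scheme & Steps\\
\hline
\eqref{Eq:FS} with $L=b^2/(2\lambda)$ & $1.07\cdot10^5$\\
\eqref{Eq:FS} with the optimal $L=b^2/(2\lambda+4\mu)$ & $5.74\cdot10^4$\\
\eqref{Eq:CFS}, on any domain & $755$\\
\eqref{Eq:CFSR}, on a disc ($\beta^2=1/2$), in the norm of Cor.~\ref{Cor:Robust} & $7$\\
\hline
\end{tabular}
\end{center}
These are worst-case counts obtained from the formulas, not simulations. They do not describe the experiments of \cite{BRK17}, which have traction conditions on part of the boundary and hence a different operator $S$.

\section{Summary}
\label{Sec:Sum}

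The contraction number of the fixed-stress iteration on a time interval, its range of convergence and its optimal parameter are determined exactly by $1/M$ and the two ends of the spectrum of $S$. Variable parameters and a two-step average improve the error reduction from $\gamma^{-k}$ to $1/T_k(\gamma)$ without additional solves. The same bound holds for cGP and dG discretizations of all orders, independently of the permeability and the meshes. For each $k$ it is the smallest worst-case error over all media with given bounds for $S$.

The lower bounds concern drained mechanical solves and flow solves with scalar stabilization, and in the clamped isotropic case they are proved for bounded methods. They do not cover the undrained split, or operator-valued stabilizations such as \eqref{Eq:CFSR}, which use more information on the medium. Nor do they exclude faster convergence for particular data, or on one fixed mesh with one fixed time step.

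\end{document}
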